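\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\HA}{\mathbf{F}_{\omega^\omega}}
\newcommand{\U}{\mathbin{U}}
\newcommand{\s}[1]{\mathsf{#1}}

\title{On MTL and grids of events:\\ a trichotomy for model checking timed automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Model checking timed automata against \emph{Metric Temporal Logic} (MTL) is undecidable over infinite words, and is not primitive recursive over finite words. The usual remedy is to weaken the logic, for instance to MITL. We keep the full logic and classify the automata instead. Exactly three cases occur. They are told apart by \emph{grids}, i.e., large groups of events that recur many times at integer distances. An automaton that cannot produce large grids can be checked against MTL in exponential space, which is the cost of MITL. If it can produce them forever without interruption, the problem is undecidable for that single automaton. In every other case, the problem is decidable and complete for the hyper-Ackermannian class $\HA$. One can determine in polynomial space which case applies.
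\end{abstract}

\section{Introduction}

In \emph{real-time model checking}, a system is described by a timed automaton $\Aa$~\cite{AD94}, a requirement by a temporal formula $\varphi$, and one asks whether all behaviours of $\Aa$ satisfy $\varphi$. The reference logic is MTL~\cite{K90}, whose modalities carry time intervals. It can state \emph{punctual} requirements such as $\Box(a\Rightarrow\lozenge_{[1,1]}b)$: `each $a$ is answered by a $b$ exactly one time unit later'. Punctuality is costly. Ouaknine and Worrell proved that MTL model checking is undecidable over infinite words~\cite{OW06}, and decidable but not primitive recursive over finite words~\cite{OW07}. Their algorithm translates $\varphi$ into a \emph{one-clock alternating timed automaton} (OCATA, see also~\cite{LW08}), which creates a copy of its clock for each pending obligation. The difficulty is that the number of copies is unbounded.

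A first way around this difficulty is to \emph{restrict the formula}. The logic MITL forbids singular intervals, and its model checking is \textsc{ExpSpace}-complete~\cite{AFH96}. Brihaye, Esti\'evenart and Geeraerts~\cite{BEG13} explained this tractability in terms of OCATA: for an MITL formula, the clock copies can be merged into boundedly many intervals without losing any model. Some punctual fragments of MTL also have \textsc{ExpSpace} model checking~\cite{BMOW07}.

A second way is to \emph{restrict the system}. Full MTL becomes decidable when events occur at integer times~\cite{AH93}, when the number of events per time unit is bounded~\cite{W94}, and when the total duration is bounded~\cite{ORW09}. More recently, Bouyer, Srivathsan and Vishwanath~\cite{BSV25} bounded the number of useful clock copies for strongly non-Zeno systems. These are all sufficient conditions. They leave a basic question unanswered: \emph{which systems can be verified against MTL, and at what cost?}

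In the present work, we answer this question for all timed automata (Theorem~\ref{thm:main}). Write time in rows of length one, and call \emph{grid} a rectangular array of timestamps whose consecutive rows are close enough for a formula to relate them. If $\Aa$ cannot produce arbitrarily large grids, model checking is in \textsc{ExpSpace}. If it can, model checking is not primitive recursive. Large grids alone do not make the problem undecidable, however. It is undecidable exactly when they can \emph{persist}, that is, follow one another forever without interruption.

We rely on three ingredients. The first (Section~\ref{sec:classes}) is an alternative that holds in every long window of every run. Either the window can be cut along a staircase with boundedly many steps, or it contains a narrow vertical strip in which the automaton lets us place events freely. The second (Section~\ref{sec:upper}) is that such a staircase has a finite summary, although unboundedly many obligations may be pending at every moment. This reduces model checking over infinite words to satisfiability over \emph{finite} words. The third (Section~\ref{sec:lower}) is a simulation of faulty machines inside the strips. It uses timing only, since the automaton may dictate all the letters. Each strip may have a finite lifetime, so the simulation hands its counters over from one strip to the next.

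Several ideas come from earlier work. Grids are a classical obstruction to decidability~\cite{S91}, and bounded width has been used to analyse timed systems in~\cite{AGK18}. Our summaries follow the composition method~\cite{Sh75}. Stacking the rows of a time-bounded word is due to~\cite{ORW09}, and encoding faulty machines in temporal logic to~\cite{OW07,OW06,DL09}. A different classification of timed automata, by their information rate, is given in~\cite{ADDJ23}.

From the \emph{theoretical point of view}, the result locates the decidability frontier of MTL on the side of systems. It also shows that no automaton has a complexity strictly between \textsc{ExpSpace} and $\HA$. From the \emph{practical point of view}, it gives a test on the system alone, of the same complexity as reachability, that tells whether punctual requirements can be afforded.

\medskip\noindent{\bf Remark.} The more technical proofs are given in full in the appendix.

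\section{Preliminaries}

\paragraph{Basic notions.}
A \emph{timed word} $\theta=(\sigma_1,\tau_1)(\sigma_2,\tau_2)\cdots$ is a non-empty sequence of \emph{events}, with letters $\sigma_i$ in a finite alphabet and real timestamps $0\le\tau_1\le\tau_2\le\cdots$. If $\theta$ is infinite, its timestamps must be unbounded. The timestamps are the \emph{instants} of $\theta$; several events may share an instant. A time $t$ lies in \emph{row} $\lfloor t\rfloor$ and \emph{column} $t-\lfloor t\rfloor$. A \emph{window} is a finite set of consecutive rows. A \emph{retiming} is an increasing bijection $\pi$ of $\R$ with $\pi(0)=0$ and $\pi(t+1)=\pi(t)+1$. It preserves rows, and all comparisons between a difference of timestamps and an integer.

\paragraph{Metric Temporal Logic.}
Formulas are given by
\[
\varphi::=\top\mid\sigma\mid\neg\varphi\mid\varphi\wedge\varphi\mid\varphi\U_I\varphi,
\]
where $I$ is an interval with endpoints in $\N\cup\{\infty\}$, omitted when it is $[0,\infty)$. We use the pointwise semantics with strict until. Thus $\varphi_1\U_I\varphi_2$ holds at position $i$ iff there is $j>i$ such that $\tau_j-\tau_i\in I$, $\varphi_2$ holds at $j$, and $\varphi_1$ holds strictly between $i$ and $j$. The next and non-strict until modalities are definable, and $\lozenge_I,\Box_I$ are as usual. A word satisfies $\varphi$ if its first position does. Constants are written in binary, and repeated subformulas are counted once. We write $\mathrm{MTL}_M$ for the formulas whose finite constants are at most $M$.

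The class $\HA$ of hyper-Ackermannian problems is closed under primitive recursive Turing reductions, and its complete problems are not primitive recursive~\cite{Sch16}.

\begin{theorem}[\cite{OW07,Sch16}]\label{thm:ow}
Satisfiability of MTL over finite words is decidable, and belongs to $\HA$.\footnote{The translation into OCATA covers the strict until: the copy in charge of the modality starts after the current event.}
\end{theorem}

\paragraph{Timed automata.}
A timed automaton $\Aa=(\Sigma,L,\ell_0,X,F,\delta)$ has locations $L$, clocks $X$ and accepting locations $F$. Each transition reads a letter, checks a conjunction of constraints $x\bowtie c$ with $c\in\N$, and resets some clocks~\cite{AD94}. A finite run is accepting if it ends in $F$, and an infinite run if it enters $F$ infinitely often. We fix either the finite-word or the infinite-word semantics, and write $L(\Aa)$ for the accepted language. All statements hold for both.

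For a \emph{fixed} automaton $\Aa$, the problem $\MC(\Aa)$ asks whether all words of $L(\Aa)$ satisfy a given MTL formula. Its restriction to $\mathrm{MTL}_M$ is $\MC(\Aa,M)$.

\section{Three classes of timed automata}\label{sec:classes}

\begin{definition}
Let $M\ge1$. An \emph{$(n,M)$-grid} in a timed word consists of rows $r_1<\dots<r_n$ with $r_{i+1}-r_i\le M$, and $n$ distinct columns $f_1,\dots,f_n$, such that all the times $r_i+f_j$ are instants of the word. The grid \emph{starts} in row $r_1$. An automaton $\Aa$ is:
\begin{itemize}
\item \emph{$M$-wild} if, for every $n$, some word of $L(\Aa)$ contains an $(n,M)$-grid, and \emph{$M$-tame} otherwise;
\item \emph{$M$-persistent} if, for every $n$, some word of $L(\Aa)$ contains, for all but finitely many $r$, an $(n,M)$-grid starting in one of the rows $r,\dots,r+M-1$.
\end{itemize}
\end{definition}

Persistent automata are wild, and over finite words no automaton is persistent. Automata with integer timestamps, bounded variability or bounded duration are $M$-tame for all $M$.

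\begin{example}
Consider the infinite words in which every row contains a $c$ in column $0$, followed by a burst in $ae^*b$. We require that the columns of the successive $a$'s never decrease, and likewise for the $b$'s. Call row $r$ a \emph{shift} if the $a$ of row $r+2$ comes more than two time units after the $b$ of row $r$. In that case, no column except $0$ is used both in a row $\le r$ and in a row $\ge r+2$. Each of the following languages is accepted by a timed automaton.
\begin{enumerate}
\item If all rows must be shifts, the automaton is $M$-tame for every $M$.
\item If infinitely many rows must be shifts, it is $1$-wild, but $M$-persistent for no $M$.
\item If no shift is required, it is $1$-persistent.
\end{enumerate}
None of them has bounded variability or bounded duration. Even in the first, a burst may share arbitrarily many columns with the previous burst, and arbitrarily many others with the next one.
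\end{example}

\begin{theorem}\label{thm:main}
Let $\Aa$ be a timed automaton and $M\ge1$.
\begin{enumerate}
\item If $\Aa$ is $M$-tame, $\MC(\Aa,M)$ is in \textsc{PSpace}. It is in \textsc{ExpSpace} when $\Aa$ and $M$ are part of the input.
\item If $\Aa$ is $M$-wild but not $M$-persistent, $\MC(\Aa,M)$ is $\HA$-complete.
\item If $\Aa$ is $M$-persistent, $\MC(\Aa,M)$ is undecidable.
\end{enumerate}
The case is the same for all $M\ge M_\Aa$, where $M_\Aa$ is computable and exponential in the size of $\Aa$. According to this case, $\MC(\Aa)$ is in \textsc{ExpSpace}, $\HA$-complete, or undecidable. Given $\Aa$ and $M$, the case can be determined in polynomial space, and this problem is \textsc{PSpace}-hard.
\end{theorem}

The \textsc{ExpSpace} bound is optimal, as MTL is \textsc{ExpSpace}-hard already over integer time~\cite{AH93}. From now on, we fix $M$ and an automaton $\Aa$ with $k$ clocks and constants at most $C$, where $C\ge1$.

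\paragraph{Cuts.}
In the example, no single point in time separates the past from the future with little interaction between them. We separate them along a staircase instead.

\begin{definition}
A \emph{$K$-cut} of a window of a timed word consists of:
\begin{itemize}
\item $K$ columns, called \emph{markers}, which include $0$ and divide $[0,1)$ into $K$ open intervals, called \emph{gaps};
\item for each gap, a \emph{band} of $M$ consecutive rows of the window that have no instant in that gap.
\end{itemize}
A time is \emph{before} the cut if it precedes the window, or if its column lies in a gap and its row precedes the band of that gap. All other times are \emph{after} the cut.
\end{definition}

One can always add markers to a cut, each new gap inheriting the band of the gap that contains it.

\paragraph{Strips.}
The \emph{snapshot} of a run at time $r\in\N$ is its configuration at that time, before the events of row $r$. A \emph{step} is the part of a run between two consecutive snapshots. A finite run continues with empty steps.

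A \emph{strip} is an open interval $J\subseteq(0,1)$ of columns. It is \emph{clear} at a snapshot if no clock of value at most $C$ was last reset in a column of $J$. A row is \emph{rich} for $J$ if it has at least $N_0=(k+1)|L|$ instants in $J$. Finally, $J$ is \emph{active} on a window if it is clear at the beginning and at the end of each row of the window, and any $M$ consecutive rows of the window include a rich one. We let
\[
\varrho=|L|(C+2)^k(k+6)^{k+4},\quad V=\varrho M^2,\quad H=2V,\quad K=(1+k(H+1))MN_0 .
\]
The number $\varrho$ bounds the number of regions of $\Aa$ when the endpoints of two strips are also taken into account.

\begin{lemma}\label{lem:alt}
In any run, every window of $H$ rows has a $K$-cut or an active strip.
\end{lemma}
\begin{proof}
Take as first markers the column $0$ and the columns of the last resets of all clocks, at the $H+1$ snapshots of the window. There are at most $1+k(H+1)$ of them, and each gap $J$ between them is clear at all these snapshots. If $J$ is not active, some $M$ consecutive rows have fewer than $N_0$ instants in $J$ each. Add the columns of these instants as markers. These $M$ rows then form a band for every new gap inside $J$. If no gap is active, we obtain a cut with at most $K$ markers.
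\end{proof}

\begin{definition}
A \emph{pump} is an accepting run in which some strip is active on $V$ consecutive rows. A \emph{relay} is an accepting run with rows $a_0<a_1<\cdots$ and strips $J_1,J_2,\dots$ such that $a_{j+1}-a_j\ge V$ and $J_j$ is active on the rows $[a_{j-1},a_{j+1})$. The rows $[a_j,a_{j+1})$ form \emph{phase} $j$.
\end{definition}

\paragraph{Planting events.}
Inside an active strip, the automaton loses control of the timing. To make this precise, call \emph{bed} a pair $(B,R)$, where $B$ is a strip and $R$ is a finite set of rows whose consecutive elements differ by at most $M$. A family of beds $(B_j,R_j)$ is \emph{$N$-plantable} if, for every choice of finite sets $T_{j,r}\subseteq B_j$ for $r\in R_j$, some word of $L(\Aa)$ satisfies the following:
\begin{enumerate}
\item[(P1)] for each $j$, its instants with column in $B_j$ and row in $[\min R_j,\max R_j+M]$ are exactly the $r+f$ with $r\in R_j$ and $f\in T_{j,r}$ (we call them \emph{planted});
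\item[(P2)] each row has at most $N$ instants that are not planted.
\end{enumerate}

\begin{proposition}\label{prop:plant}\leavevmode
\begin{enumerate}
\item If $\Aa$ has a pump, there is $N$ such that, for every $n\ge1$, some single bed with $n$ rows is $N$-plantable.
\item If $\Aa$ has a relay, there is $N$ such that the following holds for every sequence $n_1,n_2,\dots$. There are rows $a_0<a_1<\cdots$ with $a_{j+1}-a_j\ge n_j$ for $j\ge1$, and an $N$-plantable family $(B_j,R_j)_{j\ge1}$ such that $R_j$ is contained in $[a_{j-1},a_{j+1})$ and meets any $M$ consecutive rows of this range.
\end{enumerate}
\end{proposition}

The proof, in Appendix~\ref{app:plant}, pumps the run twice. A cycle of regions lengthens the life of the strips, and a cycle inside a rich row creates as many instants as needed.

\begin{proposition}\label{prop:char}\leavevmode
\begin{enumerate}
\item $\Aa$ is $M$-wild iff it has a pump. If it has none, every window of $H$ rows of every accepted word has a $K$-cut.
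\item $\Aa$ is $M$-persistent iff it has a relay. If it has none, every accepted word has $K$-cuts in infinitely many windows of $H$ rows.
\end{enumerate}
\end{proposition}
\begin{proof}
If there is no pump, Lemma~\ref{lem:alt} provides the cuts. Suppose that some accepted word has $K$-cuts in only finitely many windows of $H$ rows. For large $a_0$, Lemma~\ref{lem:alt} gives active strips on the windows starting in rows $a_0$, $a_0+V$, $a_0+2V,\dots$, and these form a relay.

Next, let $n>\max(H,K)$, and suppose that an $(n,M)$-grid starts in one of the first $M$ rows of a window of $H$ rows. Any $M$ consecutive rows of the window include a row of the grid, and $K$ markers cannot cover the columns of the grid. So the window has no $K$-cut. Hence wild automata have a pump, and persistent automata have a relay.

Conversely, use Proposition~\ref{prop:plant} and plant, in each bed, the same $n$ columns in all its rows. From a pump, we obtain an $(n,M)$-grid. From a relay, with all $n_j\ge(n+1)M$, we obtain for each row $r\in[a_j,a_{j+1})$ a grid of bed $j+1$ starting in one of the rows $r,\dots,r+M-1$.
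\end{proof}

\begin{proposition}\label{prop:decide}
Given $\Aa$ and $M$, deciding whether $\Aa$ is $M$-wild is \textsc{PSpace}-complete. Over infinite words, so is deciding whether it is $M$-persistent. If either property holds for some $M$, it holds for all $M\ge M_\Aa=10\varrho$.
\end{proposition}

This is a search for pumps and relays in a region graph; see Appendix~\ref{app:decide}.

\section{From infinite words to finite words}\label{sec:upper}

We now prove the upper bounds of Theorem~\ref{thm:main}. We first merge the automaton and the formula into one condition that looks at most $M$ time units ahead. We then show that words satisfying such a condition can be split and glued along cuts.

\paragraph{Local specifications.}
In this section, letters are sets of propositions. A \emph{local specification} is a tuple $\Ss=(P_0,\beta,F_1,\dots,F_p)$ with $p\ge1$. Here $P_0$ and the $F_i$ are propositional formulas. The formula $\beta$ is a Boolean combination of propositions and modalities $P\U_IQ$, with $P,Q$ propositional and $I\subseteq[0,M]$. A \emph{model} of $\Ss$ is an infinite timed word whose first event occurs at time $0$ and satisfies $P_0$, in which all events satisfy $\beta$, and each $F_i$ holds infinitely often.

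\begin{lemma}\label{lem:local}
Given $\varphi\in\mathrm{MTL}_M$, one can build a local specification $\Ss$, of size polynomial in $|\varphi|+|\Aa|+C$, with the following properties. If $\Ss$ has a model, some word of $L(\Aa)$ violates $\varphi$. If $\theta\in L(\Aa)$ violates $\varphi$, then $\Ss$ has a model whose instants are those of $\theta$ and at most $k+1$ others per row.
\end{lemma}

The model records a run of $\Aa$ and the truth values of the subformulas of $\varphi$; see Appendix~\ref{app:local}.

\paragraph{Profiles and blocks.}
The \emph{signature} of a finite sequence of events consists of two bits for each modality $P\U_IQ$ of $\beta$. The first tells whether all events satisfy $P$. The second tells whether some event satisfies $Q$ while all earlier ones satisfy $P$. The signature of a concatenation is determined by those of its factors.

Let $e$ be an event at time $t$. The events that follow it, up to time $t+M$, split into consecutive \emph{pieces}: the later events at time $t$, those in $(t,t+1)$, those at time $t+1$, and so on. Each piece lies inside or outside $t+I$. So \emph{the truth of $\beta$ at $e$ depends only on the letter of $e$ and the signatures of its pieces.}

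Let $K'=K+(k+1)H$, and consider a $K'$-cut of a window of $H$ rows. Its markers and gaps divide each row into $2K'$ \emph{segments}, each of which lies wholly before or wholly after the cut. The \emph{profile} of the cut gives the position of each band within the window and the signature of each segment. It does not give the values of the markers. Thus a profile has $O(HK'|\beta|)$ bits.

\begin{definition}
A \emph{block} from a profile $u$ to a profile $u'$ is a finite timed word on rows $0,\dots,n-1$, where $n\ge2H$. Its first $H$ rows carry a cut of profile $u$, and its last $H$ rows a cut of profile $u'$. The events after the first cut and before the second are called \emph{inner}, and must satisfy $\beta$.

An \emph{initial block} to $u'$ has only the second cut. Its inner events are all those before that cut, and its first event occurs at time $0$ and satisfies $P_0$. A block \emph{meets} $F_i$ if one of its inner events satisfies $F_i$.
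\end{definition}

If an event at time $t$ is before a cut, then $t+M$ precedes the end of the window. Hence the pieces of an inner event lie within the rows of the block. A \emph{chain} is an initial block followed by infinitely many blocks, each starting with the profile at which the previous one ends, such that each $F_i$ is met infinitely often.

\begin{proposition}\label{prop:glue}
If there is a chain, $\Ss$ has a model. If $\Ss$ has a model with $K'$-cuts in infinitely many windows of $H$ rows, there is a chain. If all these windows have such cuts, there is a chain of blocks with $2H$ rows each.
\end{proposition}
\begin{proof}
Given a model, choose infinitely many disjoint windows with cuts, none of which starts before row $H$. When all windows have cuts, choose $[jH,(j+1)H)$ for $j\ge1$. The rows up to the end of the first window form an initial block. The rows from one window to the next, both included, form a block after an integer shift. Every event is inner in one of these blocks, so we obtain a chain.

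Conversely, take a chain and place its blocks one after the other. Retime each block and shift it by an integer, so that its first window and the markers of that window coincide with the last window and markers of the previous block. This preserves profiles and the truth of $\beta$. Keep only the inner events of each block. The result $\theta$ is an infinite timed word that starts correctly and satisfies each $F_i$ infinitely often. It remains to check $\beta$.

Let $e$ be an inner event of a block, in row $r$ and column $f$. On the rows of this block, $\theta$ is obtained from the block by replacing the segments before the first cut, and those after the second, with segments of the same signature. The instant of $e$ is not affected. All the endpoints of the pieces of $e$ are in column $f$. So a replaced segment is contained in one piece or is disjoint from all of them, except possibly when it belongs to the gap containing $f$ and to one of the rows $r,\dots,r+M$.

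In the first window, no such segment is replaced, since $e$ is after the cut. For the last window, row $r$ precedes the band of that gap. So such a segment is replaced only if it lies in the band, and then it is empty both in the block and in $\theta$. The pieces of $e$ therefore keep their signatures, and $e$ satisfies $\beta$ in $\theta$.
\end{proof}

\begin{lemma}\label{lem:block}
The existence of a block (or initial block) with given profiles, meeting given $F_i$'s, reduces to the finite-word satisfiability of an MTL formula of size polynomial in $|\Ss|+H+K'$. For blocks with $2H$ rows, it can be decided in space polynomial in $|\Ss|+H+K'$.
\end{lemma}

The formula uses auxiliary events to delimit the segments; see Appendix~\ref{app:block}.

\begin{proof}[Proof of the upper bounds of Theorem~\ref{thm:main}]
Build $\Ss$ by Lemma~\ref{lem:local}. If there is a chain, some word of $L(\Aa)$ violates $\varphi$.

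Conversely, let $\theta\in L(\Aa)$ violate $\varphi$. Any $K$-cut of a window of $H$ rows of $\theta$ gives a $K'$-cut of the corresponding model of $\Ss$: add the columns of the new instants as markers. By Propositions~\ref{prop:char} and~\ref{prop:glue}, there is a chain if $\Aa$ is not $M$-persistent. If $\Aa$ is $M$-tame, there is a chain of blocks with $2H$ rows.

The existence of a chain is a generalised B\"uchi emptiness problem on the finite graph whose vertices are profiles and whose edges are given by blocks. In the tame case, Lemma~\ref{lem:block} lets us explore this graph on the fly, in space polynomial in $|\varphi|+|\Aa|+V$. This is polynomial for fixed $\Aa$ and $M$, and exponential in general. In the non-persistent case, we compute the graph with an elementary number of calls to Theorem~\ref{thm:ow}, on formulas of elementary size. This gives membership in $\HA$.

Both algorithms are uniform in $M$. For $\MC(\Aa)$, run them with $M$ the largest constant of $\varphi$ (or $1$), and use Proposition~\ref{prop:decide}.
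\end{proof}

\section{From grids to faulty machines}\label{sec:lower}

We now prove the lower bounds, for a fixed $\Aa$. Let $N$ be given by Proposition~\ref{prop:plant}. We control neither the letters nor the instants that are not planted, so we encode information by the presence or absence of exact repetitions.

\paragraph{Cells.}
The \emph{echo} $t^+$ of an instant $t$ is the first instant among $t+1,\dots,t+M$, if there is one. The map $t\mapsto t^+$ is injective. Indeed, if $t<t'$ had the same echo, then $t'$ would be an earlier candidate for $t^+$.

Let $\Delta$ be a finite set, and give its elements distinct numbers $\nu(d)>2N$. An instant $t$ is a \emph{cell with label $d$} if it has an echo, the next instant $t'$ with an echo exists and satisfies $t'-t<1$, and exactly $\nu(d)$ instants lie strictly between $t$ and $t'$.

These notions are definable in $\mathrm{MTL}_M$, at the last event of each instant. Let
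\[
\s{last}=\neg(\bot\U_{[0,0]}\top),\qquad
\s{X}\psi=(\neg\s{last})\U(\s{last}\wedge\psi),\qquad
\s{e}=\bigvee_{g=1}^M\lozenge_{[g,g]}\top .
\]
The cells with label $d$ are defined by
\[
\s{last}\wedge\s{e}\wedge\big((\neg\s{e})\U_{(0,1)}\s{e}\big)\wedge
\s{X}\big(\neg\s{e}\wedge\s{X}(\neg\s{e}\wedge\cdots\wedge\s{X}\,\s{e})\big),
\]
where the last conjunct has $\nu(d)$ occurrences of $\neg\s{e}$. The property $t^+=t+g$ is a Boolean combination of the formulas $\lozenge_{[h,h]}\top$ with $h\le g$.

\begin{lemma}\label{lem:write}
Consider an $N$-plantable family of beds. For each bed, with rows $r_1<\dots<r_{n+1}$, choose an $n\times m$ array $(d_{i,l})$ over $\Delta$, where $n$ and $m$ may depend on the bed. Then one can choose columns $f_1<\dots<f_m$ in each bed, and a word of $L(\Aa)$, whose cells are exactly the instants $r_i+f_l$ with $i\le n$. Moreover, $r_i+f_l$ has label $d_{i,l}$ and echo $r_{i+1}+f_l$.
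\end{lemma}
\begin{proof}
In each bed, choose columns $f_1<\dots<f_{m+1}$ and plant them in all $n+1$ rows. In row $r_i$, for $i\le n$, plant $\nu(d_{i,l})$ extra columns between $f_l$ and $f_{l+1}$. In row $r_{n+1}$, plant more than $\max\nu$ extra columns. Use each extra column only once. By (P1), the planted instants with an echo are exactly the $r_i+f_l$ with $i\le n$ and $l\le m+1$. So the announced cells exist, with the announced labels and echoes.

Let $t$ be any cell, and $t'$ the next instant with an echo. More than $2N$ instants lie between them, in at most two rows. By (P2), one of these is planted, and it has no echo. If it is in a row $r_i$ with $i\le n$, it lies between some $r_i+f_l$ and $r_i+f_{l+1}$, and $t=r_i+f_l$. Otherwise it is in row $r_{n+1}$. The instants planted in that row of the bed are consecutive and have no echo, so they all lie between $t$ and $t'$. There are more than $\max\nu$ of them, a contradiction.
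\end{proof}

\paragraph{Wild automata.}
A \emph{channel machine} is a finite automaton with states $q_0\neq q_f$, whose transitions write a message ($!m$), read one ($?m$), or are idle. A \emph{computation} is a path from $q_0$ to $q_f$, together with an order-preserving injection that sends each write $!m$ to a later read $?m$. Read backwards, with $!$ and $?$ exchanged, this is a run of a lossy channel system between empty channels. So the existence of a computation is $\HA$-hard~\cite{CS08,Sch16}. We may assume that $q_f$ has no outgoing transition and only idle incoming ones, and that all other states have an idle loop.

\begin{proposition}\label{prop:hard}
If $\Aa$ is $M$-wild, $\MC(\Aa,M)$ is $\HA$-hard.
\end{proposition}
\begin{proof}
Let $\Delta$ be the set of transitions of a channel machine. Let $\Phi$ state that:
\begin{enumerate}
\item the labels of the cells, in temporal order, form a finite path from $q_0$ to $q_f$;
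\item consecutive cells $t<t'$ satisfy $t^+<t'^+$;
\item the echo of each cell that writes $m$ is a cell that reads $m$.
\end{enumerate}
Condition 2 is in $\mathrm{MTL}_M$: if $t^+=t+g$ and $t'^+=t'+g'$, it says that $t'-t>g-g'$. So are the other two, and $\Phi$ has polynomial size. In any model of $\Phi$, the cells and the map $t\mapsto t^+$ form a computation.

Conversely, take a computation. Give increasing times to its transitions, one after the other, keeping all pending writes less than one unit old. A read that is matched gets the time of its write plus one; this write is the oldest pending one. Any other transition is put shortly after its predecessor.

Arrange the transitions in an array by row and column. Move the final transition to the last entry, and fill the empty entries with idle loops. Read row by row, the array is a path from $q_0$ to $q_f$, and each write has its read directly below it. By Propositions~\ref{prop:plant} and~\ref{prop:char} and Lemma~\ref{lem:write}, some word of $L(\Aa)$ satisfies $\Phi$. Thus the machine has a computation iff $\neg\Phi$ is a negative instance of $\MC(\Aa,M)$.
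\end{proof}

\paragraph{Persistent automata.}
A \emph{counter machine} has transitions $\s{inc}\,c$, $\s{dec}\,c$ and $\s{zero}\,c$, some of which are accepting. Counters start at $0$, and decrementing $0$ leaves $0$. A \emph{computation} is an infinite path from the initial state on which all zero tests succeed. It is accepting if it uses accepting transitions infinitely often. Allowing the counters to increase spontaneously would give the same computations, since it can only make zero tests fail. The existence of an accepting computation is undecidable~\cite{DL09}.

\begin{proposition}\label{prop:undec}
If $\Aa$ is $M$-persistent, $\MC(\Aa,M)$ is undecidable.
\end{proposition}
\begin{proof}
Given a counter machine $\Cc$, we build a machine $\Cc'$ with two copies of each counter. It works in rounds $j=1,2,\dots$. In round $j$, it first executes one transition of $\Cc$ on copy $j\bmod2$. Then it \emph{transfers} each counter to the other copy: it repeatedly decrements the old copy and increments the new one, and finally tests the old copy for zero. Its accepting transitions are the copies of those of $\Cc$. A transfer can be exact and can never decrease the value. So $\Cc'$ has an accepting computation iff $\Cc$ has one.

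Add to each state of $\Cc'$ an idle loop, and a loop $\s{keep}\,c$ for each counter $c$ of $\Cc'$. These loops have no effect and are not accepting. Let $\Delta$ be the resulting set of transitions, and let $\Phi\in\mathrm{MTL}_M$ state that:
\begin{enumerate}
\item the labels of the cells form an infinite path from the initial state, with infinitely many accepting transitions;
\item if a cell $t$ performs $\s{inc}\,c$ or $\s{keep}\,c$, then $t^+$ is a cell that performs $\s{keep}\,c$ or $\s{dec}\,c$, and no cell between $t$ and $t^+$ performs $\s{zero}\,c$.
\end{enumerate}

Consider a model of $\Phi$ and a cell $z$ that performs $\s{zero}\,c$. From any earlier $\s{inc}\,c$, follow the echoes. By condition 2, we reach a $\s{dec}\,c$ before $z$. Distinct increments lead to distinct decrements, because $t\mapsto t^+$ is injective and these echoes are never increments. So each increment before $z$ is cancelled by its own later decrement before $z$, and the test succeeds. The cells thus form an accepting computation.

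Conversely, take an accepting computation of $\Cc'$, without the added loops, in which round $j$ has $p_j$ transitions. Match each decrement of a positive counter with a pending increment of that counter. No increment is pending when its counter is tested. Moreover, the increments of copy $j\bmod2$ made in rounds $j-1$ and $j$ are all matched by the end of round $j$.

Apply Proposition~\ref{prop:plant} with $n_j=M(p_j+1)$. Bed $j$ will hold copy $j\bmod2$ during rounds $j-1$ and $j$. Divide the rows $[a_j,a_{j+1})$ into groups of $M$. Each complete group meets both $R_j$ and $R_{j+1}$. Schedule the $i$-th transition of round $j$ in the $i$-th group, in a row of the bed that holds its counter. The transitions are then in strictly increasing rows, and none is in the last row of its bed.

The array of a bed has one column for each matched pair scheduled in it. This column contains the increment, the decrement, and $\s{keep}$ in the rows between them. One more column holds the other scheduled transitions. All remaining entries are idle. Each loop is taken at the state that the computation has reached at that time. By Lemma~\ref{lem:write}, some word of $L(\Aa)$ has exactly these cells, and it satisfies $\Phi$. Thus $\Cc$ has an accepting computation iff $\neg\Phi$ is a negative instance of $\MC(\Aa,M)$.
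\end{proof}

Both lower bounds carry over to $\MC(\Aa)$. This completes the proof of Theorem~\ref{thm:main}.

\section{Future works: towards combining both restrictions}

Theorem~\ref{thm:main} leaves the formula unrestricted, while the grouping of clock copies in~\cite{BEG13} leaves the system unrestricted. It is natural to try both at once, by grouping the copies of the non-punctual modalities and asking for cuts only among the events that punctual modalities relate. Such a combination could enlarge the scope of the zone-based algorithms of~\cite{BSV25}. Note that the algorithm of Section~\ref{sec:upper} never reports a false violation, whatever the automaton. It can therefore serve as a bounded search for counterexamples even in the persistent case.

Our classification concerns the pointwise semantics, and automata without silent transitions. We have not treated the continuous semantics. There, punctual modalities can detect insertion errors, so the proof of decidability in the second case does not apply.

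\appendix

\section{Proof of Proposition~\ref{prop:plant}}\label{app:plant}

We first show how to pump inside one row. Times in a step are measured from its beginning.

\begin{lemma}\label{lem:stretch}
Consider a step that has $m\ge N_0$ instants in a strip $J$, with $J$ clear at both ends. There is $s\in\{1,\dots,m\}$ with the following property. For every finite $T\subseteq J$ with $|T|\in m+s\N$, there is a step between the same two snapshots, with the same set of transitions and the same instants outside $J$, whose set of instants in $J$ is $T$.
\end{lemma}
\begin{proof}
Let $(\ell,v)$ be the first snapshot. Consider an instant $t\in J$, and let $Y$ be the set of clocks reset in the step strictly before $t$. On arrival at $t$, a clock of $Y$ has its value in $(0,1)$. A clock $x\notin Y$ has value $v(x)+t$. Either $v(x)>C$, or this value is an integer for no $t\in J$, because $J$ is clear. So whether a given sequence of transitions can be fired at the instant $t$ depends only on the current location and on $Y$, and not on $t$.

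Record the location and the set of clocks reset so far, before the first instant in $J$ and after each of the $m$ instants. The set only grows, so at most $(k+1)|L|\le m$ distinct pairs occur, and two records are equal. The $s$ instants between them can be repeated any number of times. The resulting instants can be put at arbitrary increasing times in $J$.

On leaving $J$, the location and the set $Y$ are as in the original step. The remaining transitions can therefore be fired at their original times: the only clocks whose values differ were last reset in $J$, and they lie in $(0,1)$ in both steps. Finally, $J$ is clear at the end and $C\ge1$, so every clock reset in $J$ is reset again after $J$. The last snapshot is thus unchanged.
\end{proof}

\paragraph{Frames.}
A \emph{frame} consists of a snapshot, two strips that are clear at it, and a counter in $\{0,\dots,M-1\}$ for each strip. A step takes a frame to a frame with the same strips. It sets a counter to $0$ if the step is rich for its strip, and increments it otherwise. Two strips are thus active on a window iff the run goes through a sequence of frames on this window, starting with counters $0$.

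Two frames with valuations $v,v'$ are \emph{equivalent} if they have the same location, the same counters and the same clocks above $C$, and some retiming $\pi$ maps the strips to the corresponding strips and $-v(x)$ to $-v'(x)$ for every other clock $x$. A class is determined by the location, the counters, the integer parts of the clocks up to $C$, and the relative order of $0$, $1$, the endpoints of the strips and the columns of the last resets. So there are at most $V$ classes, and at most $\varrho$ if counters are ignored.

Applying $\pi$ to a step from the first frame gives a step from the second, which we call a \emph{copy}. It has the same transitions and the same number of instants, and it ends in an equivalent frame. The same holds for snapshots without strips.

\begin{proof}[Proof of Proposition~\ref{prop:plant}]
We begin with a relay, and set $J_0=J_1$. In phase $j$, the run goes through frames with strips $J_j$ and $J_{j+1}$. At the end of the phase, $J_j$ is dropped, $J_{j+1}$ keeps its counter, and $J_{j+2}$ enters with counter $0$. A phase has at least $V$ steps, so its sequence of classes contains a cycle. Repeat this cycle until phase $j$ has at least $n_j$ steps.

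For each pair of classes joined by a step, fix such a step with the fewest instants. Also fix one among those that enter $F$, if there are any. Let $N_1$ bound the number of instants in these finitely many steps, and in each row before $a_0$. It does not depend on the $n_j$.

Keep the run before row $a_0$, and realise the lengthened sequence of classes by copies of the fixed steps, entering $F$ wherever the original steps did. At a change of phase, the current frame is equivalent to the original one by some retiming. We use this retiming to transport the entering strip. We obtain an accepting relay with the required phase lengths and at most $N_1$ instants per row. We denote its rows and strips again by $a_j$ and $J_j$.

Let $R_j$ be the set of rows of phases $j-1$ and $j$ that are rich for $J_j$. Choose successively open intervals $B_j\subseteq J_j$ such that:
\begin{itemize}
\item $B_j$ is shorter than a quarter of every $J_i$ with $|i-j|\le2$;
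\item $B_j$ is disjoint from $B_{j-1}$ and $B_{j-2}$;
\item $B_j$ contains no column of an instant of phases $j-1$, $j$ and $j+1$.
\end{itemize}
The first condition leaves room for the second, and the third excludes finitely many points. The rows concerned by (P1) for bed $j$ lie in these three phases, since $V\ge M$.

Now let the sets $T_{j,r}$ be given, and consider a row $r$ of phase $j$ that belongs to $R_j$ or $R_{j+1}$. If $J_j$ and $J_{j+1}$ are disjoint, apply Lemma~\ref{lem:stretch} to each of them for which $r$ is rich. Otherwise, apply it to their union, which is a clear strip for which $r$ is rich. In each application, let $T$ consist of the columns to be planted and of at most $N_1$ further columns that make $|T|$ admissible. Choose the latter outside $B_{j-1}\cup B_j\cup B_{j+1}$.

No snapshot changes, and no transition disappears from a step. So the run remains accepting, and (P1) and (P2) hold with $N=3N_1$.

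For a pump, use the same construction with one phase, whose two strips are equal. Lengthen it until it has $n$ rich rows, and let $R$ consist of the first $n$. After the phase, realise the original sequence of classes of snapshots by copies of fixed steps, as above. Empty steps remain empty, so this also works for finite words. Choose $B$ inside the strip, shorter than it, and avoiding the columns of all instants up to row $\max R+M$.
\end{proof}

\section{Proof of Proposition~\ref{prop:decide}}\label{app:decide}

A class of frames has a description of polynomial size. Whether a step joins two given classes, possibly entering $F$, is a reachability question in the region graph of $\Aa$, extended with a constant number of clocks and two counters up to $N_0$. It is therefore in \textsc{PSpace}~\cite{AD94}. By copying steps and transporting strips as in Appendix~\ref{app:plant}, every path of classes is realised by a run.

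We can thus guess a pump or a relay class by class, counting up to $V$ in binary and guessing the position of each new strip. This is a reachability or B\"uchi problem on a graph of exponential size with edges decidable in \textsc{PSpace}. Membership follows from Proposition~\ref{prop:char}.

For hardness, take a timed automaton $\Aa_0$ on finite words, and let $\Aa$ accept the words of $\Aa_0$ followed by a fresh letter and an arbitrary suffix. If $L(\Aa_0)$ is empty, $\Aa$ is tame. Otherwise it is wild, and persistent over infinite words. Emptiness of timed automata is \textsc{PSpace}-hard~\cite{AD94}.

Finally, suppose that $\Aa$ has a relay for some $M$. Each phase contains a cycle of classes. As the counters return to their values, this cycle has a rich step for each of the two strips. Now ignore the counters, which leaves at most $\varrho$ classes. Replace each phase by three parts:
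\begin{itemize}
\item a path of length at most $2\varrho$ to a class of its cycle;
\item a closed walk of length at most $3\varrho$, with a rich step for each strip, repeated as often as needed;
\item a path of length at most $2\varrho$ to the last class of the phase.
\end{itemize}
If the phase entered $F$, one of the two paths can be chosen to do so. Any $10\varrho$ consecutive rows in the life of a strip now include a rich one, so we have a relay for $10\varrho$. The same argument applies to pumps. Both properties are monotone in $M$ by definition.\qed

\section{Proof of Lemma~\ref{lem:local}}\label{app:local}

\paragraph{Recording a run.}
Take an accepting run on $\theta$. Insert one \emph{silent} event at each integer time, and at each time at which some clock has a value in $\{1,\dots,C\}$ before the transitions of that time. Put it before the other events of that time. Continue forever, even if $\theta$ is finite. For a given clock, two such times are at least $1$ apart, so each row gains at most $k+1$ instants.

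Label each event with the current location and, unless it is silent, with its transition. Label it also, for each clock $x$, with the set among
\[
\{0\},\ (0,1),\ \{1\},\ \dots,\ \{C\},\ (C,\infty)
\]
that contains the value of $x$ just before the event. Silent events at integer times are labelled as \emph{ticks}.

The formula $P_0$ requires a tick in location $\ell_0$ with all clocks labelled $\{0\}$. The formula $\beta$ requires that the next tick after a tick comes exactly one unit later. Consecutive events are then at most $1$ apart, so $\bot\U_{[0,1]}Q$ refers to the next event. With this, $\beta$ checks that locations follow the transitions. It also checks that the clock labels imply the guards.

To check the labels of a clock $x$, call \emph{origin} an event that resets $x$, or a silent event at which $x$ is labelled by a singleton. After an origin, $x$ has a known integer value $c$. The formula $\beta$ requires the following.
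\begin{itemize}
\item If $c<C$, the next origin comes within one unit. Each event up to and including it is labelled $\{c\}$, $(c,c+1)$ or $\{c+1\}$, according to whether its delay from the origin is $0$, in $(0,1)$, or $1$. In the last case, it is silent.
\item If an event labelled $\{C\}$ or $(C,\infty)$ does not reset $x$, the next event is labelled $(C,\infty)$. The only exception is a zero delay after $\{C\}$, where the label remains $\{C\}$.
\end{itemize}
These are Boolean combinations of modalities $P\U_IQ$ with $I\subseteq[0,1]$. They hold in the word built above. In any word, they force the labels to be correct, by induction on positions.

\paragraph{Recording the formula.}
Let $\varphi'$ be $\varphi$ made to ignore silent events, by rewriting each $\psi_1\U_I\psi_2$ as $(\s{silent}\vee\psi_1')\U_I(\neg\s{silent}\wedge\psi_2')$. Let $\Psi$ be the conjunction of $\s{silent}\U(\neg\s{silent}\wedge\neg\varphi')$ and the acceptance condition. For infinite words, this condition says that transitions into $F$ occur infinitely often. For finite words, it says that eventually all events are silent and have their location in $F$.

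Add a proposition $[\psi]$ for each subformula $\psi$ of $\Psi$, and let $P_0$ require $[\Psi]$. For each subformula $\psi=\psi_1\U_I\psi_2$, add a proposition $u$ that stands for $\psi_1\U\psi_2$. Let $\beta$ require Boolean consistency, and
\begin{align*}
u&\iff\bot\U_{[0,1]}\big([\psi_2]\vee([\psi_1]\wedge u)\big),\\
[\psi]&\iff[\psi_1]\U_I[\psi_2]&&\text{if $I$ is bounded},\\
[\psi]&\iff\big([\psi_1]\U_{I\cap[0,M]}[\psi_2]\big)\vee\big(u\wedge\Box_{[0,M]}([\psi_1]\wedge u)\big)&&\text{otherwise}.
\end{align*}
Let the $F_i$ be the formulas $\neg u\vee[\psi_2]$. Together with the first equivalence, they force $u$ to have its intended meaning. In the third, the last disjunct is equivalent to $\psi_1\U_{(M,\infty)}\psi_2$, as one sees by evaluating $u$ at the last event within delay $M$.

By induction on formulas, the propositions $[\psi]$ are correct in every model of $\Ss$. Erasing the silent events of a model thus yields an accepting run on a word that violates $\varphi$. Conversely, the correct labelling of such a run is a model.\qed

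\section{Proof of Lemma~\ref{lem:block}}\label{app:block}

\paragraph{The formula.}
We add auxiliary events to a block with $n$ rows. Some mark the times $0,\dots,n$. Others \emph{open} the $4HK'$ segments of the two windows, each with a proposition of its own. The formula states the following.
\begin{itemize}
\item The word begins and ends with a mark, and consecutive marks are exactly $1$ apart.
\item The opening events occur once each, in the right order. The first segment of a row opens at a mark, and the two windows occupy the first and the last $H$ rows.
\item Corresponding openings in consecutive rows of a window are exactly $1$ apart.
\item The events of a marker segment, and the opening of the next gap segment, are simultaneous with the opening of the marker segment.
\item A gap segment has positive length, and its events are strictly later than its opening and strictly earlier than its end.
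\end{itemize}
Each condition is a conjunction of polynomially many MTL formulas of polynomial size. The emptiness of the bands and the signatures of the segments are then untimed conditions on the events between consecutive auxiliary events. A further proposition, determined by the preceding auxiliary events, flags the inner events. We require each $F_i$ in question at some inner event. We require $\beta$ at all of them, after replacing $P\U_IQ$ with $(P\vee\s{aux})\U_I(Q\wedge\neg\s{aux})$.

Initial blocks are treated in the same way, with one window and the condition $P_0$. Translate any model so that it starts at time $0$, and erase its auxiliary events. This yields a block, and every block arises in this way. The condition $n=2H$ is expressed by counting marks.

\paragraph{Bounded duration.}
It remains to decide whether a formula $\Phi$ has a finite model within $T=2H+1$ rows, in space polynomial in $|\Phi|+T$. Following~\cite{ORW09}, we stack the rows. List the columns used by the word in increasing order. For each of them, write a separator and then the \emph{group} of its events, in their original order and labelled with their rows. Conversely, any such untimed word represents a timed word, once increasing columns are given to its groups.

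Let $e$ be an event of row $r$. In temporal order, the events after $e$ are:
\begin{itemize}
\item those of row $r$ later in the group of $e$, then those of row $r$ in later groups;
\item for each $r'>r$ in turn, those of row $r'$ in earlier groups, then in the group of $e$, then in later groups.
\end{itemize}
This gives at most $3T$ lists, each ordered from left to right. Within a list, the delay from $e$ is a fixed integer or stays between two consecutive integers. So $\psi_1\U_I\psi_2$ holds at $e$ iff some list with delays in $I$ contains a $\psi_2$-event preceded in that list only by $\psi_1$-events, and all earlier lists contain only $\psi_1$-events.

Each of these conditions is expressible in LTL with past operators, given the translations of $\psi_1$ and $\psi_2$. The first event of the timed word is the leftmost one of the least non-empty row. Hence $\Phi$ translates into an LTL formula with past that has polynomially many distinct subformulas. Its satisfiability is decidable in polynomial space~\cite{SC85}.\qed

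\end{document}
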